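# Arbitrary spin in a non-uniform spin bath: Asymptotically exact dynamics on long time-scales

Claude

*Autonomous unpublished manuscript*

## Abstract

A central spin of arbitrary magnitude, interacting with $N$ spins 1/2 through arbitrary Heisenberg couplings $A_k$, is studied at high temperature. An approximate dynamical map is built from a classical flow of the bath, and its error is bounded rigorously. Let $A$ be the largest coupling and $\nu=\sum_kA_k^2/A^2$ the effective number of bath spins. If the couplings do not concentrate at any single value, the error is $O(\nu^{-\alpha})$ at all times up to $\nu^{\alpha}/A$, for some $\alpha>0$. For arbitrary couplings a power-law bound holds in the mean square over time, and this averaging cannot be avoided. For $\nu\sim N$ the controlled time range exceeds the range $1/(A\sqrt N)$ of second-order master equations by a factor $N^{1/2+\alpha}$.

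## I. INTRODUCTION

A localised spin in a solid is often relaxed mainly by the spins that surround it [1,2]. The simplest description is the spin star, in which every bath spin interacts with the central spin only. Such a bath has no short correlation time, so the usual justification of a master equation does not apply.

Two groups of approximations are in use. The first consists of the Nakajima-Zwanzig and time-convolutionless (TCL) projection techniques [3,4], which are most successful in strong fields [5]. Semin, Sinayskiy and Petruccione [6] solved the model with an arbitrary central spin and uniform couplings. Comparing with this solution, they found the second-order master equations accurate on time-scales $1/(A\sqrt N)$, and they called for new techniques.

The second group treats the bath classically. Merkulov, Efros and Rosen [2] argued that a spin 1/2 first precesses in a frozen random field and later follows the slow motion of that field. Erlingsson and Nazarov [7] wrote down the equations of this motion. The picture is supported by a saddle-point argument [8], by simulations [9,10] and by a leading-order expansion in Hermite polynomials [11]. None of these works bounds the error, and they treat the central spin in inequivalent ways.

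The rigorous results known to us do not cover the slow motion. Mazur inequalities bound infinite-time averages [12]. Central limit theorems for open systems [13,14] concern the scale $1/(A\sqrt N)$. Adiabatic Egorov theorems [15,16] assume a fixed number of degrees of freedom and reach times logarithmic in the small parameter. Power-law times are known for scalar integrable Hamiltonians, again in fixed dimension [17].

In this article we prove an approximation for any central spin and for non-uniform couplings. It holds on the fast scale $1/(A\sqrt N)$, on the slow scale $1/A$, and beyond the slow scale by a power of the bath size. The classical flow is that of [7]. The new elements are the error estimates, a polynomial stability bound for the flow that is uniform in $N$, and a proof that non-uniform couplings suppress revivals.

Sec. II defines the model and states the result. Sec. III contains the proof and the example of a spin equal to 1, and Sec. IV concludes. Two properties of the classical flow are established in the appendices.

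## II. MODEL AND ITS ASYMPTOTIC DYNAMICS

The Hamiltonian of a spin $\mathbf S$ of magnitude $j$ and its bath is

$$H=\boldsymbol\omega_0\cdot\mathbf S+\frac12\sum_{k=1}^NA_k\,\mathbf S\cdot\boldsymbol\sigma_k. \tag{1}$$

We put $\hbar=1$ and $A=\max_k|A_k|=1$, so that time is measured in units of $1/A$. We write

$$\nu=\sum_kA_k^2\le N,\qquad \epsilon=\nu^{-1/2},\qquad c_k=\epsilon A_k,\qquad \mathbf h=2\epsilon\boldsymbol\omega_0 .$$

As in [6], the bath starts in the state $\rho_B\propto e^{-\beta J_z}$ with $J_z=\frac12\sum_k\sigma_k^z$. Thus $\rho_B=2^{-N}\prod_k(1+p\sigma^z_k)$ with $p=-\tanh(\beta/2)$. The exact reduced dynamics is

$$\Lambda_t\rho=\mathrm{tr}_B\{e^{-iHt}(\rho\otimes\rho_B)e^{iHt}\}. \tag{2}$$

To each bath spin we assign a classical vector $\mathbf x_k\in\mathbb R^3$, and we define

$$\mathbf b=\mathbf h+\sum_kc_k\mathbf x_k,\qquad \mathbf n=\frac{\mathbf b}{|\mathbf b|},\qquad \mathbf b_2=\sum_kc_kA_k\mathbf x_k. \tag{3}$$

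Let $\phi_t$ be the flow of

$$\dot{\mathbf x}_k=A_k\,\mathbf n\times\mathbf x_k, \tag{4}$$

and let $\mathbf n(t)=\mathbf n\circ\phi_t$. The flow conserves $|\mathbf x_k|$, $|\mathbf b|$ and $\mathbf n\cdot\mathbf b_2$, and it gives $\dot{\mathbf b}=\mathbf n\times\mathbf b_2$. It is divergence free, because $\mathbf n$ is the gradient of $|\mathbf b|$ with respect to $\mathbf b$. It therefore preserves the standard Gaussian measure, whose average we denote by $\mathbb E$. The average over the same measure with every $\mathbf x_k$ shifted by $p\mathbf e_z$ is denoted by $\mathbb E_\beta$.

The couplings define a probability measure $\mu=\sum_kc_k^2\delta_{A_k}$, with mean $\bar A$ and variance $\Delta^2$. Under $\mathbb E$,

$$\mathbf b_2=\bar A(\mathbf b-\mathbf h)+\Delta\,\mathbf y, \tag{5}$$

where $\mathbf y$ is a standard Gaussian vector independent of $\mathbf b$.

Let $\Pi_m(\mathbf n)$ project on the eigenvalue $m$ of $\mathbf n\cdot\mathbf S$. We abbreviate $\Pi_m=\Pi_m(\mathbf n(0))$ and $\Omega_{mm'}=(m-m')|\mathbf b|/2\epsilon$. The approximate map is

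$$\Phi_t\rho=\mathbb E_\beta\Big[\sum_m\mathrm{tr}(\Pi_m\rho)\,\Pi_m\big(\mathbf n(mt)\big)+\sum_{m\ne m'}e^{-i\Omega_{mm'}t}\,\Pi_m\rho\,\Pi_{m'}\Big]. \tag{6}$$

In the first sum the bath measures the projection $m$ and then runs the flow (4) at speed $m$. The second sum is the initial transient. The error is $\mathcal E(t)=\max_\rho\|\Lambda_t\rho-\Phi_t\rho\|_1$, where the maximum is over states of the central spin.

**Theorem.** *Let $|\mathbf h|\le\lambda$ and $N\beta^2\le\lambda$, and let $C$ denote constants that depend only on $j$ and $\lambda$.*

*(a) For all couplings and all $t\ge0$,*

$$\mathcal E(t)\le C\,(\nu^{-1/2}+\nu^{1/2}t^2). \tag{7}$$

*(b) There is an absolute constant $\alpha>0$ such that, for all couplings and $0\le t_0<t_0+\delta\le\nu^\alpha$,*

$$\frac1\delta\int_{t_0}^{t_0+\delta}\mathcal E(t)^2\,dt\le C\Big(\nu^{-\alpha}+\frac1{\delta\sqrt\nu}\Big). \tag{8}$$

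*(c) Suppose that, for some $\eta\in(0,1]$,*

$$\mu(I)\le\lambda|I|^\eta\quad\text{for every interval }I\text{ of length }|I|\ge\nu^{-\eta}. \tag{9}$$

*Then there is $\alpha=\alpha(\eta)>0$ such that, with $C$ depending also on $\eta$,*

$$\sup_{0\le t\le\nu^\alpha}\mathcal E(t)\le C\nu^{-\alpha}. \tag{10}$$

Condition (9) holds with $\eta=1$ for the usual quantum-dot profile $A_k=e^{-(k-1)/N_0}$ with $N\ge N_0\ge1$. Indeed, $\nu$ is then of order $N_0$ and $\nu\mu(I)\le1+N_0|I|$.

## III. APPROXIMATION TECHNIQUE

From now on, traces over bath spins are normalised so that the identity has trace one. We use the scalar product $\langle X,Y\rangle=\mathrm{tr}\,X^\dagger Y$ and its norm $\|X\|$. The Heisenberg evolution $e^{t\mathcal L}$, with $\mathcal L=i[H,\cdot\,]$, is unitary for this product.

Fix a state $\rho$ and a central-spin operator $O$ of norm at most one. It is enough to estimate $\mathrm{tr}[O(\Lambda_t-\Phi_t)\rho]$, since finitely many such pairs determine a linear map. We may assume that $\nu$ is large, because $\mathcal E\le C$.

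### A. Gaussian representation of the bath

For a function $F(\mathbf x)$ with values in the operators of the central spin, put $\|F\|_2^2=\mathbb E\|F\|^2$ and

$$QF=\mathbb E\Big[F(\mathbf x)\otimes\bigotimes_k(1+\mathbf x_k\cdot\boldsymbol\sigma_k)\Big]. \tag{11}$$

The monomials of degree at most one in each $\mathbf x_k$ are orthonormal, and $Q$ maps them to the orthonormal Pauli strings. It annihilates their orthogonal complement. Hence $\|QF\|\le\|F\|_2$, and $Q^*Q$ is an orthogonal projection.

For a single bath spin, Gaussian integration by parts gives $Qf=\mathbb Ef+\sum_a\sigma^a\,\mathbb E\partial^af$, where $a$ is a Cartesian index. Consequently

$$\tfrac12\{\sigma^a,Qf\}=Q\Big(x^af-\sum_{a'}x^{a'}\,\mathbb E\,\partial^a\partial^{a'}f\Big),\qquad \tfrac i2[\sigma^a,Qf]=Q\big((\mathbf e_a\times\mathbf x)\cdot\nabla f\big).$$

We insert these formulas, site by site, into

$$[S\otimes\sigma,X\otimes Y]=\tfrac12[S,X]\otimes\{\sigma,Y\}+\tfrac12\{S,X\}\otimes[\sigma,Y].$$

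For smooth $F$ with bounded derivatives this gives the exact identity

$$\mathcal L\,QF=Q(\mathcal L_0F+\mathcal L_1F+\mathcal RF), \tag{12}$$

with

$$\begin{aligned}\mathcal L_0F&=\frac i{2\epsilon}[\mathbf S\cdot\mathbf b,F],\\ \mathcal L_1F&=\frac12\sum_a\{S^a,\mathcal J^aF\},\qquad \mathcal J^a=\sum_kA_k(\mathbf e_a\times\mathbf x_k)\cdot\nabla_k,\\ \mathcal RF&=-\frac i2\sum_{k,a,a'}A_k\,x_k^{a'}\,\mathbb E_k[S^a,\partial_k^a\partial_k^{a'}F].\end{aligned}$$

Here $\mathbb E_k$ averages over $\mathbf x_k$ only. The first two terms correspond to the leading-order equations of [11].

The remainder has the form $\sum_ix_iu_i$, where $i=(k,a')$ and $u_i$ does not depend on $x_i$. Two integrations by parts give

$$\mathbb E\Big\|\sum_ix_iu_i\Big\|^2=\sum_i\mathbb E\|u_i\|^2+\sum_{i,i'}\mathbb E\langle\partial_{i'}u_i,\partial_iu_{i'}\rangle\le\sum_i\mathbb E\|u_i\|^2+\sum_{i,i'}\mathbb E\|\partial_{i'}u_i\|^2 .$$

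Since $\sum c_k^2\le1$ and $\sum c_k^4\le\epsilon^2$, it follows that

$$\|\mathcal RF\|_2\le C\epsilon\,Y\quad\text{if}\quad\|\partial_{k_1}\cdots\partial_{k_r}F\|\le Y|c_{k_1}\cdots c_{k_r}|\ \text{ for }r=2,3. \tag{13}$$

The initial state is represented by $\varrho=\rho\otimes\prod_k(1+p\sigma_k^z)$. It satisfies $\|\varrho\|\le C$ and $\mathrm{tr}(O\Lambda_t\rho)=\langle\varrho,e^{t\mathcal L}O\rangle$. Moreover,

$$\langle\varrho,QF\rangle=\mathbb E\Big[\prod_k(1+px_k^z)\,\mathrm{tr}\,\rho F\Big].$$

The density of $\mathbb E_\beta$ is $\prod_ke^{px_k^z-p^2/2}$. Its mean square distance from $\prod_k(1+px_k^z)$ equals $e^{Np^2}-(1+p^2)^N\le CNp^4\le C\epsilon^2$. Therefore

$$|\langle\varrho,QF\rangle-\mathbb E_\beta\,\mathrm{tr}\,\rho F|\le C\epsilon\|F\|_2. \tag{14}$$

Part (a) now follows. We may assume $t^2\le\epsilon$. The derivatives of order $r$ of $F=e^{t\mathcal L_0}O$ with respect to $\mathbf b$ are bounded by $C(t/\epsilon)^r$, and $\mathcal J^a\mathbf b=\mathbf e_a\times\mathbf b_2$. By (13),

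$$\|(\mathcal L_1+\mathcal R)F\|_2\le C\Big(\frac t\epsilon+\frac{t^2}\epsilon+\frac{t^3}{\epsilon^2}\Big)\le\frac{Ct}\epsilon .$$

Duhamel's formula gives $\|e^{t\mathcal L}O-QF\|\le Ct^2/\epsilon$.

The quantity $\mathbb E_\beta\mathrm{tr}\,\rho F$ is $\mathrm{tr}(O\Phi_t\rho)$ with $\mathbf n(mt)$ replaced by $\mathbf n$. By (5), $\mathbb E|\dot{\mathbf n}|^2\le\mathbb E(|\mathbf b_2|^2/|\mathbf b|^2)\le C$. Invariance of the measure and the Cauchy-Schwarz inequality show that the replacement costs at most $Ct\le C(\epsilon+t^2/\epsilon)$. Together with (14), this proves (7).

### B. Slow part of the dynamics

The Lax vector of the Gaudin model [18,19],

$$\mathbf L(z)=\frac{\mathbf h}z+\sum_k\frac{c_k\mathbf x_k}{z-A_k},\qquad\text{obeys}\qquad\dot{\mathbf L}=z\,\mathbf n\times\mathbf L. \tag{15}$$

Let $M$ be a large integer, and let $\Gamma$ be the closed curve at distance $1/M$ from $[-1,1]$. Let $\mathcal B$ be the space of rational functions of the form (15) with arbitrary real residues, with the norm $\|\mathbf L\|^2=\int_\Gamma|\mathbf L|^2|dz|$.

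The vector $\mathbf b$ is the sum of the residues, so (15) defines $\phi_t$ on the part of $\mathcal B$ where $\mathbf b\ne0$. The operator $\mathcal J^a$ is the derivative along $\mathbf e_a\times(z\mathbf L-\mathbf b)$, a vector of norm at most $C\|\mathbf L\|$. The generator of $\phi_t$ is $\mathbf n\cdot\boldsymbol{\mathcal J}$.

We write $M^{O(1)}$ for a bound $CM^r$ with an absolute exponent $r$. Since $\|\partial_k^a\mathbf L\|\le CM|c_k|$, bounds on derivatives in $\mathcal B$ imply the hypothesis of (13), at the cost of a factor $M^{O(1)}$.

Appendix A constructs a smooth function $\chi:\mathcal B\to[0,1]$ with three properties.

1. The Gaussian probability of $\chi\ne1$ is at most $C/M$.
2. The derivatives of $\chi$ up to order four are bounded by $M^{O(1)}$.
3. If $\mathbf L\in\mathrm{supp}\,\chi$ and $|s|,|t|\le M$, then $|\mathbf b|\ge1/M$ and $\|\phi_s\mathbf L\|\le4M^2$. The derivatives of $\phi_{t-s}$ at $\phi_s\mathbf L$ up to order four are bounded by $M^{O(1)}$.

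For use in Sec. III D we allow a set $K$ of additional spins, which is empty until then. Let $\mathbf B_1$ and $\mathbf B_2$ be the operators $\frac12\sum_{k\in K}A_k\boldsymbol\sigma_k$ on two separate copies of this set. Put

$$H_i=H+\mathbf S\cdot\mathbf B_i,\qquad B=1+\Big(\sum_{k\in K}A_k^2\Big)^{1/2},\qquad\Theta=M(1+B|t|).$$

Functions $F$ now also act on the additional spins, and (12) and (13) are unchanged. Let $U_i(s)$ solve $\dot U_i=-i\,\mathbf n(s)\cdot\mathbf B_i\,U_i$ with $U_i(0)=1$. With $g_m=\mathrm{tr}(O\Pi_m)$, define

$$O^{\rm d}=\sum_mg_m\Pi_m,\qquad F_t=\sum_m(g_m\circ\phi_{mt})\,\Pi_m\otimes U_1(mt)^\dagger U_2(mt). \tag{16}$$

We claim that, for $j|t|\le M$,

$$\|e^{iH_1t}(QO^{\rm d})e^{-iH_2t}-QF_t\|\le CM^{-1/2}+\epsilon B\,\Theta^{O(1)}. \tag{17}$$

The proof uses the first-order corrector of adiabatic perturbation theory [15]. Let $F^0_t=\sum_m\Pi_m\otimes f_m$ be $F_t$ with $g_m$ replaced by $\chi g_m$. Property 1 and invariance of the measure give $\|F_t-F_t^0\|_2\le CM^{-1/2}$. The composition law of the propagators gives

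$$\partial_tf_m=m\,\big(\mathbf n\cdot\boldsymbol{\mathcal J}f_m+i\,\mathbf n\cdot\mathbf B_1f_m-if_m\,\mathbf n\cdot\mathbf B_2\big). \tag{18}$$

The evolution in (17) obeys (12) with $\mathcal L_1$ replaced by

$$\mathcal L_1'F=\mathcal L_1F+i\,\mathbf S\cdot\mathbf B_1F-iF\,\mathbf S\cdot\mathbf B_2 .$$

We first show that $G=(\mathcal L_1'-\partial_t)F^0$ has no diagonal blocks, that is, $\Pi_lG\Pi_l=0$ for every $l$. Since $\Pi_m\mathbf S\Pi_m=m\mathbf n\Pi_m$, Eq. (18) cancels the diagonal blocks of all terms except those in which $\mathcal J^a$ acts on $\Pi_m$. For these terms,

$$\mathcal J^a\Pi_m=-i[\boldsymbol\Omega^a\cdot\mathbf S,\Pi_m],\qquad\boldsymbol\Omega^a=\frac{\mathbf n\times(\mathbf e_a\times\mathbf b_2)}{|\mathbf b|}=\frac{(\mathbf n\cdot\mathbf b_2)\mathbf e_a-n_a\mathbf b_2}{|\mathbf b|}.$$

Using $\sum_a\{S^a,[S^a,\Pi_m]\}=[\mathbf S^2,\Pi_m]=0$, we find

$$\mathcal L_1\Pi_m=\frac i{2|\mathbf b|}\{\mathbf n\cdot\mathbf S,[\mathbf b_2\cdot\mathbf S,\Pi_m]\},$$

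whose diagonal blocks vanish. Hence

$$F^1=\sum_{l\ne l'}\frac{2i\,\Pi_lG\,\Pi_{l'}}{(l-l')|\mathbf b|}$$

solves $\epsilon\mathcal L_0F^1=-G$. Since $\mathcal L_0F^0=0$,

$$(\mathcal L_0+\mathcal L_1'+\mathcal R-\partial_t)(F^0+\epsilon F^1)=\epsilon(\mathcal L_1'-\partial_t)F^1+\mathcal R(F^0+\epsilon F^1). \tag{19}$$

It remains to bound the right-hand side. By Duhamel's formula, a derivative of $U_i$ in $\mathcal B$ is a sum of time integrals of products of unitaries and components of $\mathbf B_i$. There is one time integration for each component, and the coefficients are derivatives of $\mathbf n(s)$, which property 3 controls.

A component of $\mathbf B_i$ has the spectrum of a weighted sum of independent signs. Khintchine's inequality and Hölder's inequality for Schatten norms therefore bound a product containing $r$ components by $C_rB^r$.

It follows that $F^0$ and its first four derivatives are bounded by $\Theta^{O(1)}$. With (18), $F^1$ and its first three derivatives are bounded by $B\Theta^{O(1)}$, and $(\mathcal L_1'-\partial_t)F^1$ is bounded by $B^2\Theta^{O(1)}$. By (13), the right-hand side of (19) has norm at most $\epsilon B^2\Theta^{O(1)}$. We integrate over time, use $B|t|\le\Theta$, and remove $\epsilon F^1$ and $\chi$ at both end points. This proves (17).

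When $K$ is empty, $\mathbb E_\beta\mathrm{tr}\,\rho F_t$ is exactly the contribution of the first sum in (6) to $\mathrm{tr}(O\Phi_t\rho)$. One integration by parts in $|\mathbf b|$ shows that the second sum in (6) is bounded by

$$C\min(1,\epsilon/t). \tag{20}$$

What remains is the exact evolution of $O-QO^{\rm d}=\sum_{m\ne m'}Q(\Pi_mO\Pi_{m'})$.

### C. Fast part for arbitrary couplings

Fix $m\ne m'$ and put $X=Q(\chi\,\Pi_mO\Pi_{m'})$. Inserting $\chi$ costs at most $CM^{-1/2}$ in norm. For $\gamma\ge1/(\epsilon M)$ and real $\omega$, consider

$$G=\frac{\chi\,\Pi_mO\Pi_{m'}}{\gamma+i\omega-i\Omega_{mm'}}.$$

After multiplication by $\epsilon$, the denominator has modulus at least $1/M$. The first three derivatives of $G$ are therefore bounded by $\epsilon M^{O(1)}$, uniformly in $\gamma$ and $\omega$. The probability density of $\Omega_{mm'}$ is at most $C\epsilon$, so $\gamma^2\|G\|_2^2\le C\epsilon\gamma$.

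By (12), $(\gamma+i\omega-\mathcal L)QG=X-Q(\mathcal L_1+\mathcal R)G$. The resolvent has norm at most $1/\gamma$, and so

$$\sup_\omega\|\gamma(\gamma+i\omega-\mathcal L)^{-1}X\|\le C\sqrt{\epsilon\gamma}+\epsilon M^{O(1)}. \tag{21}$$

For any operator $Y$, Plancherel's theorem gives

$$\int_0^\infty s^2e^{-2\gamma s}|\langle Y,e^{s\mathcal L}X\rangle|^2ds=\int\frac{d\omega}{2\pi}|\langle Y,(\gamma+i\omega-\mathcal L)^{-2}X\rangle|^2\le\frac{\|Y\|^2}{2\gamma}\sup_\omega\|(\gamma+i\omega-\mathcal L)^{-1}X\|^2 .$$

In the last step one resolvent was moved onto $Y$.

Let $\delta\le\epsilon M$. We take $\gamma=1/\delta$ and $Y=e^{(\delta-t_0)\mathcal L}\varrho$, and keep only $\delta\le s\le2\delta$ on the left. Then the mean of $|\langle\varrho,e^{t\mathcal L}X\rangle|^2$ over $[t_0,t_0+\delta]$ is at most $C\epsilon/\delta+\epsilon^2M^{O(1)}$. A longer window is divided into pieces with lengths between $\epsilon M/2$ and $\epsilon M$.

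Combining this with (14), (17) and (20), we obtain for every window in $[0,M/j]$

$$\frac1\delta\int_{t_0}^{t_0+\delta}\mathcal E^2dt\le C\Big(\frac1M+\frac\epsilon\delta\Big)+\epsilon^2M^{O(1)}.$$

The choice $M=\lceil j\nu^\alpha\rceil$ with $\alpha$ small proves (8).

### D. Projection operator for non-uniform couplings

We now assume (9). The idea is that a small part of the bath already distinguishes different values of $m$, as in Zurek's dephasing model [20].

In this subsection the exponents may depend on $\eta$. We take $M$ to be so small a power of $\nu$ that every term $\epsilon^{1/3}M^{O(1)}$ below is at most $1/M$. For $t\le\epsilon^{2/3}$, part (a) gives $\mathcal E\le C\epsilon^{1/3}$. We therefore fix $t\in[\epsilon^{2/3},M/j]$ and put

$$\tau=\min(t,1),\qquad q=37+50/\eta,\qquad n_0=\lceil\nu\tau^2M^{-q}\rceil\ge M.$$

Order the bath spins by increasing $A_k$, and let $K$ consist of every $n_0$-th spin. Compare each selected coupling with the block of $n_0$ couplings that starts at it and extends away from zero. This gives $\sum_KA_k^2\le\nu/n_0+1$, and hence

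$$\epsilon B\le\epsilon^{1/3}M^{O(1)},\qquad\Theta\le M^{O(1)}.$$

Let $\mathcal P$ be the orthogonal projection that takes the normalised trace over $K$, and write $O(t)=e^{t\mathcal L}O$. To compute $\|\mathcal PO(t)\|$ we apply (17) to the remaining bath, with the spins in $K$ as the additional spins. We keep $\epsilon$ and the remaining $c_k$ unchanged. This is allowed because the proof of (17) needs only $\frac12\le\sum c_k^2\le1$.

Each $H_i$ is now a copy of the full Hamiltonian. Tracing over the two copies of $K$ gives

$$\|\mathcal PO(t)\|^2=\langle e^{iH_1t}Oe^{-iH_1t},e^{iH_2t}Oe^{-iH_2t}\rangle=\langle OW,WO\rangle,\qquad W=e^{-iH_1t}e^{iH_2t}.$$

By (17), applied to the identity at time $-t$,

$$\|W-Qw\|\le CM^{-1/2},\qquad w=\sum_m\Pi_m\otimes U_1(-mt)^\dagger U_2(-mt).$$

Both $W$ and $w(\mathbf x)$ are unitary. Therefore

$$\|(1-Q^*Q)w\|_2^2=\|w\|_2^2-\|Qw\|^2\le CM^{-1/2}.$$

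Multiplication by $O$ on either side commutes with $Q$ and with $Q^*Q$. It follows that

$$\|\mathcal PO(t)\|^2=\mathbb E\langle Ow,wO\rangle+O(M^{-1/2}). \tag{22}$$

Let $u(z;s,s')\in SU(2)$ be the propagator of $\partial_su=-\frac i2z\,\mathbf n(s)\cdot\boldsymbol\sigma\,u$. Then

$$\langle Ow,wO\rangle=\sum_{m,m'}\|\Pi_mO\Pi_{m'}\|^2\prod_{k\in K}\big|\tfrac12\mathrm{Tr}\,u(A_k;-m't,-mt)\big|^2 ,$$

where $\mathrm{Tr}$ is the ordinary $2\times2$ trace. Appendix B proves that

$$\mathbb E\prod_{k\in K}\big|\tfrac12\mathrm{Tr}\,u(A_k;s,0)\big|^2\le\frac CM\qquad\text{for }\tau\le|s|\le2M. \tag{23}$$

By invariance of the measure, (23) bounds all terms with $m\ne m'$.

The terms with $m=m'$ give $\|O^{\rm d}\|_2^2$ for the remaining bath. Restoring the spins in $K$ changes $\mathbf n$ by at most $C\epsilon B$ on average. Hence, with $O^{\rm d}$ now defined for the full bath,

$$\|\mathcal PO(t)\|^2\le\|O^{\rm d}\|_2^2+CM^{-1/2}. \tag{24}$$

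Let $F_t$ be the function (16) for the full bath, without additional spins. We have $\mathcal PQ=Q\mathbb E_K$, where $\mathbb E_K$ averages over the $\mathbf x_k$ with $k\in K$. The Gaussian Poincaré inequality gives

$$\|F_t^0-\mathbb E_KF_t^0\|_2^2\le\sum_{k\in K}\|\nabla_kF_t^0\|_2^2\le(\epsilon B)^2M^{O(1)}.$$

Thus $\|(1-\mathcal P)QF_t\|\le CM^{-1/2}$. Using (17) and unitarity,

$$\langle\mathcal PO(t),QF_t\rangle=\langle O,QO^{\rm d}\rangle+O(M^{-1/2})=\|O^{\rm d}\|_2^2+O(M^{-1/2}).$$

Invariance of the measure also gives $\|QF_t\|\le\|F_t\|_2=\|O^{\rm d}\|_2$. Expanding the square and using (24), we arrive at

$$\|\mathcal PO(t)-QF_t\|^2\le CM^{-1/2}.$$

Finally, $\|(1-\mathcal P)\varrho\|^2\le C|K|p^2\le C/n_0$. Hence $|\langle\varrho,O(t)-QF_t\rangle|\le CM^{-1/4}$. Together with (14) and (20), this proves (10).

### E. Example $j=1$

Let $\beta=0$ and $\boldsymbol\omega_0=0$. Then $\Phi_t$ commutes with rotations and multiplies each multipole of rank $\ell$ by a number $G_\ell(t)$. Let $\tau_{\ell m}$ be the diagonal elements of the tensor operator $T_{\ell0}$, normalised by $\sum_m\tau_{\ell m}^2=1$. We take the trace of (6) over the multipoles of rank $\ell$ and use the addition theorem for spherical harmonics. For any $j$ the result is

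$$G_\ell(t)=\frac1{2\ell+1}\Big[\sum_m\tau_{\ell m}^2\,\mathcal C_\ell(mt)+2\sum_{r=1}^\ell(1-r^2s^2)e^{-r^2s^2/2}\Big]. \tag{25}$$

Here $s=t\sqrt\nu/2$ and $\mathcal C_\ell(t)=\mathbb E\,P_\ell(\mathbf n(t)\cdot\mathbf n)$, with $P_\ell$ the Legendre polynomial. The functions $\mathcal C_\ell$ do not depend on $j$. For $j=1/2$, Eq. (25) confirms the picture of [2,7].

For $j=1$ and initial state $|1,1\rangle$, the population of this state is $\frac13+\frac12G_1+\frac16G_2$. After the transient it becomes

$$\frac{16}{45}+\frac16\,\mathcal C_1(t)+\frac1{90}\,\mathcal C_2(t). \tag{26}$$

Eq. (5) gives $\mathbb E|\dot{\mathbf n}|^2=2\Delta^2$, and so

$$\mathcal C_\ell(t)=1-\tfrac12\ell(\ell+1)\Delta^2t^2+o(t^2).$$

The remainder is uniform in the couplings. Indeed, the invariant region $|\mathbf b|<r$ contributes $O(r)$ to $\mathbb E|\dot{\mathbf n}|^2$, and outside it $\ddot{\mathbf n}$ has uniformly bounded mean square. The population (26) thus leaves the frozen-field plateau as $\frac8{15}-\frac15\Delta^2t^2$.

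The quantisation of $m$ survives in a large bath. For general $j$, the slow part of (25) gives

$$G_1=\frac13-\frac{3j(j+1)-1}{15}\Delta^2t^2+o(t^2).$$

For a classical central spin of length $S$, the adiabatic theory of [8] replaces $m$ by $S\cos\theta$. The coefficient is then $3S^2/15$, which differs from ours both for $S=j$ and for $S=\sqrt{j(j+1)}$.

For $j=1/2$ we can also compare with the second-order TCL solution for the standard projector, given in the appendix of [6]. As $N\to\infty$ at fixed $s$, it tends to

$$G_1=\exp\Big[-2\int_0^sds'\int_0^{s'}e^{-u^2/2}du\Big].$$

This decays to zero, whereas the true limit has the plateau $1/3$. The error of that solution therefore stays finite as $N$ grows, even on the fast scale, where (7) is $O(N^{-1/2})$.

The averaging in (8) is necessary. For uniform couplings the exact solution [6] gives $\Lambda_{4\pi}=\mathrm{id}$, while (25) gives $G_1(4\pi)\approx1/3$. Since $\|\mathcal LO\|\le C/\epsilon$, the error is of order one on an interval whose length is of order $\epsilon$. The term $1/(\delta\sqrt\nu)$ in (8) cannot be improved.

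## IV. CONCLUSIONS

We have shown that the map (6) describes a central spin of any magnitude in a large high-temperature bath, with an error that vanishes as a power of the effective bath size. Under condition (9) the bound is uniform in time up to $\nu^\alpha/A$. For all other couplings it holds after averaging over windows that need only be long compared with $1/(A\sqrt\nu)$. A single classical flow governs every value of the central spin, and the spin enters through the quantised speeds $m$.

The result has three limitations. The exponent $\alpha$ produced by the proof is very small, so parts (b) and (c) are asymptotic statements and give no useful numerical bound for a realistic quantum dot. The bath must be weakly polarised, with $N\beta^2$ bounded. Finally, we have not solved the flow (4) in closed form. The optimal exponent and the behaviour at still longer times are left open.

## Appendix A: Stability of the classical flow

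Let $D$ be the set of $z$ with $|z|\le M^4$ and $\mathrm{dist}(z,[-1,1])\ge2/M$. By Cauchy's formula on $\Gamma$, a function $\mathbf L\in\mathcal B$ is bounded on $D$ by $CM\|\mathbf L\|$. Its derivative and its Lipschitz constant on $D$ are bounded by $CM^2\|\mathbf L\|$. Also $|z\mathbf L-\mathbf b|\le C\|\mathbf L\|/|z|$ for $|z|\ge4$.

Let $R(z;t,s)$ be the propagator of

$$\dot{\mathbf v}=z\,\mathbf n(t)\times\mathbf v. \tag{A1}$$

It is entire in $z$, preserves bilinear dot and cross products, and has norm at most $e^{|\mathrm{Im}\,z||t-s|}$. In particular, $P(z)=\mathbf L(z)\cdot\mathbf L(z)$ is conserved, and $\|\phi_t\mathbf L\|\le e\|\mathbf L\|$ for $|t|\le M$.

Put $\kappa=M^{-36}$. We call $\mathbf L$ *regular* if, for all $|t|\le M$ and $z\in D$,

$$|\mathbf b|\ge1/M,\qquad\|\phi_t\mathbf L\|\le4M^2,\qquad|\mathbf L(z,t)|\ge\kappa. \tag{A2}$$

We first prove property 3 for regular $\mathbf L$ and then construct $\chi$.

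### 1. The linearised flow

Shift the origin of time to $s$. Then (A2) holds on an interval of length $2M$ containing zero, and all suprema below refer to this interval. A variation $\boldsymbol\xi$ of $\mathbf L$, with $\|\boldsymbol\xi(0)\|=1$, satisfies

$$\dot{\boldsymbol\xi}=z\,\mathbf n\times\boldsymbol\xi+z\,\delta\mathbf n\times\mathbf L,\qquad\delta\mathbf n\cdot\mathbf n=0.$$

Variation of constants on $\Gamma$ gives $\|\boldsymbol\xi\|\le C(1+M^3\sup|\delta\mathbf n|)$. It is therefore enough to bound $\delta\mathbf n$. We do so with a contour formula in the spirit of squared-eigenfunction expansions [21].

For $|z|\ge M^4$, (A2) implies $|z^2P|\ge|\mathbf b|^2/2$. In this region define

$$\mathbf w=\frac{\mathbf L\times\boldsymbol\xi}P+\frac{z\mathbf L}P\int_0^t\mathbf L\cdot\delta\mathbf n\,ds .$$

Since $\mathbf b\cdot\delta\mathbf n=0$, we have $\mathbf L\cdot\delta\mathbf n=O(z^{-2})$. So $\mathbf w$ is analytic and bounded at infinity.

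Differentiation gives $\dot{\mathbf w}=z\,\mathbf n\times\mathbf w+z\,\delta\mathbf n$. Hence

$$\mathbf w=\frac{\mathbf f}P+z\int_0^tR(z;t,s)\,\delta\mathbf n(s)\,ds,\qquad\mathbf f(z,t)=R(z;t,0)\big[\mathbf L(z,0)\times\boldsymbol\xi(z,0)\big].$$

Integrate this identity against $dz/z^2$ over $|z|=M^4$. The left-hand side gives zero. The last term is entire and $R(0;t,s)=1$, so it gives $2\pi i\int_0^t\delta\mathbf n\,ds$. Differentiating in $t$, we obtain

$$\delta\mathbf n(t)=-\mathbf n(t)\times\frac1{2\pi i}\oint_{|z|=M^4}\frac{\mathbf f(z,t)}{zP(z)}\,dz. \tag{A3}$$

On this circle $\mathbf f$ may be exponentially large. We show that it is only polynomially large near the singularities of the integrand. If $z\in D$ lies within $3/M$ of $[-1,1]$, then $\|R\|\le e^6$ and $|\mathbf f|\le M^{O(1)}$.

To treat the zeros of $P$, let $z\in D$ and let $\mathbf v$ be any solution of (A1). Write $\mathbf v=\varsigma\mathbf L+\mathbf v_\perp$, with $\mathbf v_\perp$ orthogonal to $\mathbf L$ in the Hermitian product. Lagrange's identity gives $|\mathbf v_\perp|=|\mathbf L\times\mathbf v|/|\mathbf L|$.

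Take the Hermitian product of $\dot\varsigma\mathbf L+\dot{\mathbf v}_\perp=z\,\mathbf n\times\mathbf v_\perp$ with $\mathbf L$, and use the time derivative of the orthogonality relation. This gives $|\dot\varsigma|\le2|z||\mathbf v_\perp|/|\mathbf L|$. By (A2), there is a number $\Xi=M^{O(1)}$ with

$$\sup|\mathbf v|\le\Xi\,\big(|\mathbf v(0)|+\sup|\mathbf L\times\mathbf v|\big). \tag{A4}$$

Both $\mathbf f$ and $\mathbf L\times\mathbf f$ solve (A1). Since $\mathbf L\cdot\mathbf f=0$, we have $\mathbf L\times(\mathbf L\times\mathbf f)=-P\mathbf f$. Applying (A4) twice,

$$\sup|\mathbf f|\le\Xi|\mathbf f(0)|+\Xi^2|(\mathbf L\times\mathbf f)(0)|+\Xi^2|P|\sup|\mathbf f| .$$

With $\theta=\min(\Xi^{-2}/4,M^{-11})$, it follows that $|\mathbf f|\le M^{O(1)}$ wherever $|P|\le2\theta$.

Fix a smooth function $\psi_0$ with values in $[0,1]$, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. Put

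$$\psi(z)=\psi_0\big(M\,\mathrm{dist}(z,[-1,1])-1\big)\,\psi_0\big(|P(z)|/\theta\big).$$

This function equals 1 on the circle and vanishes near all singularities of the integrand. By Green's formula, the contour integral in (A3) equals

$$2i\int_D\bar\partial\psi\,\frac{\mathbf f}{zP}\,d^2z .$$

Wherever $\bar\partial\psi\ne0$, we have $|z|\ge2/M$ and $|P|\ge\theta$, and one of the two bounds on $\mathbf f$ applies. Also $|\bar\partial\psi|\le C(M+|P'|/\theta)\le M^{O(1)}$. Hence $|\delta\mathbf n|\le M^{O(1)}$.

This bounds the linearised propagator between any two times of the interval. Each higher variation solves the linearised equation with a source made of lower variations and of derivatives of the vector field $\mathbf n\times(z\mathbf L-\mathbf b)$. These derivatives are $M^{O(1)}$ by (A2). Variation of constants and induction on the order complete the proof of property 3.

### 2. The cut-off function

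Let $t_i$ run through the multiples of $M^{-4}$ in $[-M,M]$. Let the points $z_l\in D$ form a net of spacing $\kappa M^{-5}$, with at most $CM^{18}\kappa^{-2}$ points. Define

$$\chi=\psi_0(M|\mathbf b|)\,\big[1-\psi_0(\|\mathbf L\|^2/M^4)\big]\prod_{i,l}\psi_0\big(|\mathbf L(z_l,t_i)|/4\kappa\big).$$

On the support of $\chi$ the first two conditions in (A2) hold. The Lipschitz bound gives $|\mathbf L(z,t_i)|\ge3\kappa$ throughout $D$. Since $|\dot{\mathbf L}|\le M^4|\mathbf L|$, we get $|\mathbf L(z,t)|\ge3\kappa/e\ge\kappa$ at intermediate times. Every point of the support is therefore regular.

There are $M^{O(1)}$ factors, and on the support each has derivatives bounded by $M^{O(1)}$. This proves property 2.

The first factor differs from 1 with probability at most $CM^{-3}$. The second does so with probability at most $CM^{-2}$, because $\mathbb E\|\mathbf L\|^2\le CM^2$.

By invariance, $\mathbf L(z_l,t_i)$ has the same law as $\mathbf L(z_l,0)$. Its real part or its imaginary part is a Gaussian vector whose three independent components have variance at least $\frac14(M^4+1)^{-2}$. Hence $|\mathbf L(z_l,t_i)|\le8\kappa$ has probability at most $C(\kappa M^4)^3$. The sum over $i$ and $l$ is at most $CM^{35}\kappa=C/M$. This proves property 1.

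## Appendix B: Absence of revivals

We prove (23). The flow and the sums over $k$ refer to the remaining bath of Sec. III D, while $\mu$ refers to the full bath.

For real $z$ put $u(z)=u(z;s,0)$ and

$$\mathbf v(z)=\int_0^sR(z;s',0)^{-1}\mathbf n(s')\,ds'.$$

Differentiating the propagators in $z$ gives

$$u'=-\tfrac i2\,u\,\mathbf v\cdot\boldsymbol\sigma,\qquad|\mathbf v|\le|s|,\qquad|\mathbf v'|\le s^2,\qquad\|u''\|\le s^2/4,$$

where matrices are measured in the operator norm. Since $\mathbf x_k(s')=R(A_k;s',0)\mathbf x_k$, conservation of $\mathbf n\cdot\mathbf b_2$ yields the sum rule

$$s\,\mathbf n\cdot\mathbf b_2=\sum_kc_kA_k\,\mathbf x_k\cdot\mathbf v(A_k). \tag{B1}$$

Condition (9) bounds from below the variance $\Delta^2$ of the remaining bath, which carries at least half of the weight. By the decomposition (5) for that bath, $|\mathbf n\cdot\mathbf b_2|\ge1/M$ except with probability $C/M$.

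Divide $[-1,1]$ into intervals $I$ of length $M^{-8}$ with left end points $z_I$. Call $I$ *heavy* if $\mu(I)\ge M^{-24}$, and *light* otherwise. Let $\mathbf y_I(z)$ be the sum of $c_kA_k\mathbf x_k$ over $A_k\in I$ with $A_k\ge z$. The right-hand side of (B1) equals

$$\sum_I\Big[\mathbf y_I(z_I)\cdot\mathbf v(z_I)+\int_I\mathbf y_I(z)\cdot\mathbf v'(z)\,dz\Big].$$

We have $\mathbb E|\mathbf y_I(z)|\le\sqrt{3\mu(I)}$ and $\sum_I\sqrt{\mu(I)}\le\sqrt2M^4$. By Markov's inequality, except with probability $C/M$,

$$\sum_I|\mathbf y_I(z_I)|\le M^5,\qquad\sum_{I\ \rm light}|\mathbf y_I(z_I)|+\sum_I\int_I|\mathbf y_I|\,dz\le M^{-3}.$$

Outside these exceptional events, (B1) gives

$$\frac{|s|}M\le M^5\max_{I\ \rm heavy}|\mathbf v(z_I)|+(|s|+s^2)M^{-3}.$$

Since $|s|\le2M$, some heavy interval $I$ has $|\mathbf v(z_I)|\ge|s|M^{-6}/2$. The bound on $u''$ then gives

$$\|u(z)-u(z')\|\ge\tfrac18|s|M^{-6}|z-z'|\qquad\text{for }z,z'\in I. \tag{B2}$$

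Put $r=M^{-25/\eta}$ and $\zeta=|s|M^{-6}r/16$. We have $r\ge\nu^{-\eta}$, because $M$ is a small power of $\nu$.

The set $u(I)$ has diameter at most $M^{-7}$, so it cannot come within $\zeta$ of both $1$ and $-1$. By (B2), the points of $I$ at which $u$ is within $\zeta$ of $\pm1$ lie in an interval of length $r$. By (9), this interval has weight at most $\lambda M^{-25}\le M^{-24}/2$.

The rest of $I$ therefore contains an interval $I'$ with $\mu(I')\ge M^{-24}/4$ on which $\|u\mp1\|\ge\zeta$. For $u\in SU(2)$ we have $\|u\mp1\|^2=2\mp\mathrm{Tr}\,u$. Hence $|\frac12\mathrm{Tr}\,u|^2\le e^{-\zeta^2}$ on $I'$.

Each spin has weight at most $1/\nu$, so $I'$ contains at least $\nu M^{-24}/4$ couplings, which are consecutive in our ordering. Since $n_0\le2\nu\tau^2M^{-q}$, at least $M^{q-24}/(16\tau^2)$ of them belong to $K$. With $|s|\ge\tau$ and $q=37+50/\eta$, the product in (23) is at most $\exp(-2^{-12}M)$. On the exceptional events it is at most 1. This proves (23).
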